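# Stable reduction of plane quartics from GIT, including hyperelliptic reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwegele, Stern and Wewers obtain the stable model of a smooth plane quartic from a GIT-stable plane model. This works exactly when the stable reduction is not hyperelliptic, and they leave the hyperelliptic case open. We settle it in every residue characteristic, including 2. We attach a *depth* to each GIT-semistable plane model and classify the models of maximal depth. Intersecting their lattices gives a plane model whose normalization is always the stable model with its 1-tails contracted to cusps. We also give a finite procedure that computes this model.

## 1. Introduction

### Setting

Let $K$ be a complete discretely valued field with algebraically closed residue field $k$ of characteristic $p\ge0$. Let $R$ be the valuation ring of $\bar K$, with maximal ideal $\mathfrak m$ and valuation $v$, where $v(K^\times)=\mathbb Z$. Fix compatible powers $\pi^\sigma$, $\sigma\in\mathbb Q$, of a uniformizer. All exponents below are rational. We work with models over $R$; each is defined over a finite extension of $K$.

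Let $X:F=0$ be a smooth plane quartic over $K$, and let $V$ be the space of linear forms over $\bar K$. A *lattice* $M\subset V$ is the $R$-span of a basis. It determines:

- a Gauss valuation $v_M$ on forms;
- a scalar multiple $F_M$ of $F$ with $v_M(F_M)=0$, and hence a plane model $F_M=0$;
- the normalization $\mathcal Y_M$ of that model, with special fibre $Y_M$.

We call $M$ *semistable* if the reduction $\bar F_M$ is GIT-semistable. Homothetic lattices give the same model, so we scale all semistable lattices to have the same volume $\bigwedge^3M$.

Let $\mathcal X$ be the stable model of $X$, with special fibre $\mathcal X_s$. A *1-tail* is a component of arithmetic genus one attached at a single node. A *separating pair* consists of two non-separating nodes which together disconnect $\mathcal X_s$. In genus 3 there is at most one such pair, and it occurs in 15 of the 42 combinatorial types [SSW, §1]. A node with local equation $xz=c$ has *thickness* $v(c)$.

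### Previous results

The best general result is the following, first developed in [Sch].

**Theorem** [SSW, Theorem 3.1]. *The curve $X$ has a GIT-stable plane model if and only if $\mathcal X_s$ is not hyperelliptic. In that case $\mathcal X$ dominates this model, by a map that contracts the 1-tails to cusps and is an isomorphism elsewhere.*

GIT-semistable models are computed by the method of Stern and Wewers [SW], and cusps are resolved explicitly by Wewers [W]. For hyperelliptic reduction, [SSW] states that the method fails and that it is unclear how to adapt it.

Partial results in the hyperelliptic case are as follows.

- Lercier, Liu, Lorenzo García and Ritzenthaler [LLLR] characterize *good* hyperelliptic reduction, for all $p$, by the existence of a good "toggle model". They remark that irreducible stable reduction behaves similarly. For good reduction and $p\ne2$, an algorithm is given in [LLR].
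- For $p\neq2,3,5,7$, van Bommel, Docking, Lercier and Lorenzo García [BDLL, Theorem 5.2] list the reduction types compatible with the singularities of a GIT-semistable model.
- Over $\mathbb C$, the corresponding birational geometry of moduli spaces is described by Hyeon–Lee [HL] and Artebani [A].

For $p\ne2$, stable reduction can also be computed without GIT, from covers of $\mathbb P^1$; see [O] for $p=3$.

### New results

Define the **depth** of a lattice by
$$d(M)=\sup\Big\{\min\big(v_M(B),\tfrac12v_M(C)\big)\ :\ F_M=Q^2+BQ+C\Big\},$$
where $Q,B,C$ are forms of degrees $2,2,4$ over $\bar K$. Units of $R$ are squares, so this does not depend on the choice of $F_M$. Call a semistable lattice **optimal** if its depth is maximal among semistable lattices.

**Theorem A.** *Let $X$ be any smooth plane quartic, and let $p$ be arbitrary. Optimal lattices exist, and their intersection $\Lambda$ is a lattice. The stable model dominates $\mathcal Y_\Lambda$, by a map that contracts the 1-tails to cusps and is an isomorphism elsewhere. Exactly one of the following holds.*

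**(I)** *$\mathcal X_s$ is not hyperelliptic. Then $\Lambda$ is the only semistable lattice, and it is GIT-stable.*

**(II)** *$\mathcal X_s$ is hyperelliptic and has no separating pair. Then $\Lambda$ is the only optimal lattice, $d(\Lambda)>0$, and $Y_\Lambda$ is a possibly inseparable double cover of a smooth conic.*

**(III)** *$\mathcal X_s$ has a separating pair. Let $\ell$ be the smaller of its two thicknesses. Then $\Lambda$ is unstable, and it has a basis $x,y,z$ for which the optimal lattices are exactly*
$$N_\sigma=\langle\pi^{-\sigma}x,\ y,\ \pi^{\sigma-\ell}z\rangle,\qquad 0\le\sigma\le\ell .$$
*The curve $Y_{N_\sigma}$ has two tacnodes if $0<\sigma<\ell$, and one if $\sigma\in\{0,\ell\}$. Its other singularities are nodes and cusps. If the two thicknesses differ, there are no other semistable lattices.*

*If $X$ has semistable reduction over $K$, then the plane models of $\Lambda$ and, in case (III), of $N_0$ and $N_\ell$ are defined over $K$. In particular, $X$ then has a GIT-semistable plane model over $K$.*

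Case (I) is the theorem of [SSW]. The uniform statement and cases (II) and (III) are new.

**Theorem B** (stated precisely in §6). *Given any semistable lattice, one can compute $\mathcal Y_\Lambda$ from the isolated solutions of three explicit polynomial systems in at most six unknowns.*

Together with [SW] and [W], this extends the method of [SSW] to all smooth quartics. Only cusps ever need to be resolved. We have not implemented the procedure and make no claim about its running time.

Several ideas are borrowed. Contracting 1-tails goes back to Schubert [Sb]. Presenting genus 3 curves in $\mathbb P(1,1,1,2)$ is classical, and our use of it follows [LLLR]. Maximizing the depth is a valuative analogue of blowing up the double conic, as in [A, HL]. The odd decompositions of §3 adapt a device for hyperelliptic curves from [LM, FY, GP]. Fixing coordinates by making coefficients vanish is modelled on [W].

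## 2. Four standard facts

**(G) GIT of quartics.** By the Hilbert–Mumford criterion, a quartic is semistable if and only if, in every basis, the convex hull of its exponents contains $(\frac43,\frac43,\frac43)$. Equivalently, it has no point of multiplicity $\geq3$ and is not a cubic together with an inflectional tangent. It is stable if and only if it is reduced with only nodes and cusps [SSW, Proposition 2.3]. In particular, a non-reduced semistable quartic is a double smooth conic.

**(T) Tacnodes.** Call a point of a curve *bad* if it is not a smooth point, a node or a cusp. A *tacnode* is a double point whose blow-up is a node. Consider a germ
$$w^2+bu^2w+cu^4+(\text{terms }w^iu^j\text{ with }2i+j>4).$$
Its blow-up $w=uw_1$ has a double point with tangent cone $w_1^2+buw_1+cu^2$. So the germ is bad, and it is a tacnode if and only if $b^2\ne4c$.

**(L) Lifting.** Take $n$ equations on an open subset of $\mathbb A^n_R$. An isolated solution modulo $\mathfrak m$ lifts to a solution over $R$ that is isolated among the solutions over $\bar K$. Indeed, descend to a finite extension of $K$. At the given point the solution scheme is a flat, quasi-finite complete intersection. Since the base is henselian, the point has an open neighbourhood in this scheme that is finite and flat.

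**(E) Removing even terms.** Call a polynomial in $u$ *odd* if it involves only odd powers of $u$. Let $h,g\in k[u]$ have degrees at most $4$ and $8$. Then the set of $a\in k[u]$ of degree at most $4$ for which $a^2-ha+g$ is odd is finite and non-empty.

To see this, note that we have five equations in five unknowns. Their quadratic parts are the even coefficients of $a^2$, which vanish simultaneously only for $a=0$. So the corresponding five quadrics in $\mathbb P^5$ have a non-empty intersection that misses the hyperplane at infinity and is therefore finite.

## 3. Semistable lattices and their depth

For a basis $x,y,z$ of $M$, put
$$M_\sigma=\langle\pi^{-\sigma}x,\ y,\ \pi^\sigma z\rangle,\qquad v_\sigma=v_{M_\sigma}.$$
Give the monomial $x^iy^jz^l$ the *weight* $i-l$, so that $v_\sigma(x^iy^jz^l)=\sigma(i-l)$. If $M$ and $M_s$ are semistable and $s>0$, call $(M_\sigma)_{0\le\sigma\le s}$, with this basis, a *path*. Its *direction* is the point $(0:0:1)$ in the special fibre of the plane attached to $M$.

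**Lemma 1.** *Let $M$ be semistable, and scale $F$ so that $F=F_M$.*

(a) *If $N$ has the same volume as $M$, then $v_N(F)\le0$, with equality if and only if $N$ is semistable.*

(b) *Every semistable $N\ne M$ is the end of a path from $M$.*

(c) *All lattices on a path from $M$ are semistable. In the basis of the path, $\bar F$ contains $x^2z^2$ and no monomial of negative weight. For $0<\sigma<s$, the reduction of $F$ at $M_\sigma$ is the weight zero part of $\bar F$.*

(d) *Two paths from $M$ with the same direction coincide for small $\sigma$.*

Part (a) is well known [K, SW].

*Proof.* (a) By elementary divisors, $N=\langle\pi^{-r_1}x,\pi^{-r_2}y,\pi^{-r_3}z\rangle$ for a basis of $M$, with $r_1\ge r_2\ge r_3$ and $\sum r_i=0$. By (G), some exponent $e$ of $\bar F$ has $r\cdot e\le0$. Hence $v_N(F)\le0$. If $N$ is semistable, symmetry gives equality. If $v_N(F)=0$ and $N$ were unstable, a small rescaling along destabilizing weights would give a lattice $N'$ of the same volume with $v_{N'}(F)>0$. This is impossible.

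(b), (c) Suppose $r\neq0$ and $v_N(F)=0$. All exponents of $\bar F$ satisfy $r\cdot e\ge0$. So the barycentre lies between two exponents with $r\cdot e=0$. Up to permutation, the vectors $3e-(4,4,4)$ are
$$(8,-4,-4),\quad(5,-1,-4),\quad(-4,2,2),\quad(2,-1,-1).$$
If two such vectors point in opposite directions, one of them is a permutation of $(-4,2,2)$. Thus $\bar F$ has an exponent $e$ that is a permutation of $(0,2,2)$ and satisfies $r\cdot e=0$. This forces $r=(s,0,-s)$ and $e=(2,0,2)$.

The valuation of each term of $F$ is an affine function of $\sigma$, non-negative at $0$ and at $s$. It is therefore non-negative between them, and positive there if the weight is non-zero. The remaining claims follow, using (a).

(d) By (c), the tangent cone of $\bar F$ at the direction is $x^2$. So the basis $x',y',z'$ of a second path with the same direction satisfies $\bar x'\in k\bar x$ and $\bar y'\in k\bar x+k\bar y$. For small $\sigma\ge0$ this gives
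$$v_\sigma(x')\ge\sigma,\qquad v_\sigma(y')\ge0,\qquad v_\sigma(z')\ge-\sigma.$$
Hence $M'_\sigma\subset M_\sigma$, and the two lattices have equal volume. ∎

Taking $Q=B=0$ shows that $d(M)\ge0$. If a decomposition has $\min(v_M(B),\frac12v_M(C))=v(t)\ge0$, then $Q$ is integral, since otherwise $v_M(F_M)=2v_M(Q)<0$. We can then write
$$F_M=Q^2+tHQ+t^2G\tag{1}$$
with $Q,H,G$ integral. In particular, $d(M)>0$ if and only if $\bar F_M$ is a square.

Let $W_M\subset\operatorname{Sym}^2V$ be the module of quadratic forms that are integral over the subring $R[M]$ of the homogeneous coordinate ring of $X_{\bar K}$.

**Lemma 2.** *Given (1) with $0\neq t\in R$, put*
$$S=R[x,y,z,w]/(Q-tw,\ w^2+Hw+G),\qquad\deg w=2.\tag{2}$$
*Suppose that the special fibre of $\operatorname{Proj}S$ is generically reduced. Then $\mathcal Y_M=\operatorname{Proj}S$ and $d(M)=v(t)$. Moreover, $W_M=\operatorname{Sym}^2M+R\,Q'/t$ for the conic $Q'$ of any decomposition attaining the depth.*

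*Proof.* The two equations form a regular sequence over $k$ and over $\bar K$. So both fibres have the same Hilbert function, and the graded pieces of $S$ are free. The ring $S/\mathfrak mS$ is a generically reduced complete intersection, hence reduced.

It follows that $S$ is integrally closed in $S\otimes\bar K$: if $f/c$ were integral with $c\in\mathfrak m$ and $\bar f\ne0$, then $\bar f$ would be nilpotent. The ring $S\otimes\bar K=\bar K[x,y,z]/(F)$ is normal, and $S$ is finite over $R[M]$. Thus $S$ is the normalization of $R[M]$, and
$$W_M=S_2=\operatorname{Sym}^2M+R\,Q/t.$$

Let $(Q',H',G',t')$ be another decomposition of the form (1). Then $Q'/t'\in W_M$. If $v(t')>v(t)$, this forces $\bar Q'=0$ and then $\bar F_M=0$, which is false. So $d(M)=v(t)$. If $v(t')=v(t)>0$, then $Q'$ is congruent modulo $t$ to a unit multiple of $Q$, which gives the last claim. That claim is trivial if $v(t)=0$. ∎

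Now suppose that $F=F_M$ is monic in $y$ and that $\bar F=(y^2-xz)^2$. Parametrize the conic by $(u^2:u:1)$. This identifies forms of degree $n$ and of $y$-degree at most one with polynomials in $u$ of degree at most $2n$. A monomial of weight $j$ corresponds to $u^{n+j}$.

Call a quartic form *odd* if it equals $y\,C_1(x,z)$. Call a decomposition $F=Q^2+BQ+C$ *odd* if $Q$ is monic of degree two in $y$, $\deg_yB\le1$, and $C$ is odd.

**Lemma 3.** *In this situation there is an odd decomposition with*
$$e:=\min\big(v_M(B),\tfrac12v_M(C)\big)>0.$$
*For every such decomposition, $d(M)=e$. Moreover, $Y_M$ is the double cover $w^2+h(u)w+g(u)=0$ of the conic, where $h,g$ are the reductions of $B/\pi^e$ and $C/\pi^{2e}$.*

*Proof.* Start from a decomposition (1) with $Q=y^2-xz$ and $v(t)>0$ small. For a quadratic form $A$ with $\deg_yA\le1$, put $Q_A=Q+tA$. Then
$$F=Q_A^2+t(H-2A)Q_A+t^2(A^2-HA+G).\tag{3}$$
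Divide $A^2-HA+G$ by $Q_A$ as polynomials in $y$. Oddness of the remainder is a system of five equations in the five coefficients of $A$. Its reduction is of the kind considered in (E). By (L) it has an integral solution, and dividing $F$ by the resulting $Q_A$ gives the required decomposition.

For any such decomposition, $e$ is finite because $F$ is not a square. Also $\bar Q=y^2-xz$, $(h,g)\ne(0,0)$, and $g$ is odd. Suppose that $w^2+hw+g=(w+a)^2$ with $a\in k(u)$. Then $a^2=g$, and the order of vanishing at $u=0$ shows that $a=0$. This gives $h=g=0$, a contradiction. So the cover is generically reduced, and Lemma 2 applies. ∎

Oddness is preserved by rescaling $x$ and $z$. One decomposition therefore computes the depth along a whole path, which gives the key step.

**Proposition 4.** *Let $(M_\sigma)_{0\le\sigma\le s}$ be a path with direction $P$. If $d(M_s)\ge d(M)$, then $Y_M$ has a bad point above $P$.*

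*Proof.* If $\bar F_M$ is reduced, then $Y_M$ is the plane curve $\bar F_M=0$. The claim follows from Lemma 1(c) and (T).

Otherwise $\bar F_M$ is the square of a smooth conic having no monomial of negative weight. Replace $z$ by a unit multiple of $z$ plus an integral combination of $x$ and $y$. This changes neither $P$ nor the $M_\sigma$. In this way, and after scaling $F$, we may assume that $F$ is monic in $y$ and $\bar F=(y^2-xz)^2$.

Take an odd decomposition from Lemma 3, and put
$$\mu(\sigma)=\min\big(v_\sigma(B),\tfrac12v_\sigma(C)\big).$$
We claim that $d(M_\sigma)=\mu(\sigma)$ for $0\le\sigma\le s$.

For $\sigma<s$, the reduction of $F$ at $M_\sigma$ is still $(y^2-xz)^2$, by Lemma 1(c). So $d(M_\sigma)>0$. By Lemma 3, $d(M_\sigma)=\mu(\sigma)$ whenever $\sigma<s$ and $\mu(\sigma)>0$.

The function $\sigma\mapsto d(M_\sigma)$ is a supremum of 2-Lipschitz functions and is finite at $0$. Hence it is continuous. If $\mu$ had a first zero $\sigma_0<s$, necessarily rational, continuity would give $d(M_{\sigma_0})=0$, which is false. So $\mu>0$ on $[0,s)$. The claim follows there, and at $s$ by continuity.

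Let $e=\mu(0)$. The hypothesis now says that $v_s(B/\pi^e)\ge0$ and $v_s(C/\pi^{2e})\ge0$. So the reductions of these forms at $M$ have no monomial of negative weight. This means that $u^2\mid h$ and $u^4\mid g$. By (T), the point $u=w=0$ is bad. ∎

**Corollary 5.** *If $M$ is semistable and $Y_M$ has no bad point, then $M$ is the only optimal lattice. If also $d(M)=0$, it is the only semistable lattice.*

*Proof.* By Lemma 1(b) and Proposition 4, every other semistable lattice has depth less than $d(M)$. ∎

## 4. The contracted stable model

Let $\mathcal O$ be the ring of integers of a finite extension of $K$ over which $X$ has semistable reduction. In this section we regard $\mathcal X$ as an $\mathcal O$-scheme. Suppose that $\mathcal X_s$ has $r$ one-tails. The union of the other components, called the *core*, is connected, has arithmetic genus $3-r$, and has no separating node [SSW, Lemma 1.7].

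Over a henselian discrete valuation ring, any proper subset of the components of the special fibre of a normal model can be contracted [BLR, §6.7, Proposition 4]. Let $\mathcal X\to\mathcal Y$ be the contraction of the 1-tails, and let $Y$ be the special fibre of the normal model $\mathcal Y$.

**Lemma 6.** *The curve $Y$ is reduced, the images of the tails are cusps, and $\omega_Y$ is ample and globally generated.*

*Proof.* The curve $Y$ is generically reduced and $\mathcal Y$ is normal, so $Y$ is reduced. The core maps bijectively onto $Y$. Hence the $r$ image points are unibranch, and their $\delta$-invariants add up to $3-(3-r)=r$. None of them is smooth, since otherwise contracting that tail alone would give a semistable model smaller than $\mathcal X$. So each has $\delta=1$ and is a cusp.

The pullback of $\omega_Y$ to the core is the dualizing sheaf of the core twisted by twice the attachment points. It is ample because $\mathcal X_s$ is stable.

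Global generation is a case of [C, Theorem D]; we recall the argument. By duality, $P$ is a base point if and only if $\operatorname{Hom}(\mathfrak m_P,\mathcal O_Y)$ has dimension two. If $P$ is a node or a cusp, this is the space of functions on the partial normalization at $P$. That curve is connected, so the dimension is one.

If $P$ is smooth, a non-constant section of $\mathcal O_Y(P)$ maps the component $Z$ through $P$ isomorphically onto $\mathbb P^1$. The section is constant on each connected component of $\overline{Y\setminus Z}$. Each of these therefore meets $Z$ in a single node, which is separating. Since $Y\ne Z$, this is impossible. ∎

**Lemma 7.** *The ring $S=\bigoplus_{n\ge0}H^0(\mathcal Y,\omega_{\mathcal Y/\mathcal O}^n)$ has a presentation (2) over $\mathcal O$, with $t\ne0$ and $\bar Q\ne0$.*

*Proof.* On both fibres, $h^0(\omega^n)$ equals $1$ for $n=0$, $3$ for $n=1$, and $4n-2$ for $n\geq2$. So $\bar S=S\otimes k$ is the canonical ring of $Y$.

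Choose $x,z\in\bar S_1$ without common zero. They define a finite flat map $\varphi:Y\to\mathbb P^1$ of degree four. The dimensions above give
$$\varphi_*\mathcal O_Y\cong\bigoplus_{i=0}^3\mathcal O_{\mathbb P^1}(-i).$$
So $\bar S$ is free over $k[x,z]$, with generators of degrees $0,1,2,3$.

Duality for $\varphi$ gives $\operatorname{Hom}_{k[x,z]}(\bar S,k[x,z])\cong\bar S(3)$. Hence $\bar S/(x,z)$ is Gorenstein, with socle in degree three. The product of its generators $y$ and $w$ of degrees one and two is therefore non-zero. Lifting, we obtain a basis $1,y,w,yw$ of $S$ over $\mathcal O[x,z]$.

Expressing $y^2$ and $w^2$ in this basis gives relations $Q=tw$ and $w^2+Hw+G=0$, with $Q$ monic in $y$. Modulo $(x,z)$ they read $y^2=tw$ and $w^2=0$. So the ring defined by these two relations is spanned over $\mathcal O[x,z]$ by $1,y,w,yw$, and it equals $S$. Finally, $t\ne0$ because $X$ lies on no conic. ∎

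Identify $V$ with $H^0(X_{\bar K},\omega)$, and let $\Omega=S_1\otimes R\subset V$. Then (1) holds for the lattice $\Omega$, and Lemma 2 gives $\mathcal Y_\Omega=\mathcal Y\otimes R$.

Suppose that $v(t)>0$. Then $k[x,y,z]/(\bar Q)$ embeds in $\bar S$, so the conic $\bar Q$ is reduced. Choose coordinates in which the line $y=0$ meets it in two distinct points. By Hensel's lemma we may assume that $Q(x,0,z)=xz$. Adding multiples of $y$ to $x$ and $z$, we obtain
$$\mathcal Y:\qquad xz=\varepsilon y^2+tw,\qquad w^2+Hw+G=0,\tag{4}$$
with $\varepsilon\in\mathcal O$. There are thus three cases:

1. $t$ is a unit;
2. $v(t)>0$ and $\varepsilon$ is a unit;
3. $v(t)>0$ and $v(\varepsilon)>0$.

**Lemma 8.** *Case 3 occurs if and only if $\mathcal X_s$ has a separating pair. That pair is then the fibre of $Y$ over $(0:1:0)$.*

*Proof.* The curve $Y$ has no separating node. So separating pairs of $\mathcal X_s$ correspond to decompositions of $Y$ into two subcurves meeting in exactly two nodes.

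In case 1, $Y$ is a plane quartic, and two complementary subcurves meet in three or four nodes. In case 2, a reducible $Y$ consists of two copies of the smooth conic. These meet in four nodes, since the arithmetic genus is three.

In case 3, the preimages of the lines $x=0$ and $z=0$ meet in the fibre over $(0:1:0)$. This fibre has at most two points, and they are nodes. It has exactly two because no node is separating. ∎

## 5. Proof of Theorem A

We show that $\Lambda$ is homothetic to $\Omega$, and that cases 1, 2, 3 are cases (I), (II), (III).

**Cases 1 and 2.** The quartic $\bar F_\Omega$ is GIT-stable in case 1 and is a double smooth conic in case 2. So $\Omega$ is semistable, of depth $v(t)$. The curve $Y_\Omega=Y$ has no bad point. Corollary 5 gives the assertions about lattices in (I) and (II).

**Case 3.** Here $\bar F_\Omega=x^2z^2$ is unstable. Put
$$\ell=\min(v(\varepsilon),v(t))>0,\qquad \varepsilon=\pi^\ell\varepsilon_0,\qquad t=\pi^\ell t_0 .$$
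By Lemma 8, the roots $w_1,w_2\in\mathcal O$ of $w^2+H(0,1,0)w+G(0,1,0)$ are distinct modulo $\mathfrak m$. Put $c_i=\varepsilon_0+t_0w_i$. If $t_0$ is a unit, then $\bar c_1\ne\bar c_2$. Otherwise $\bar c_1=\bar c_2\ne0$. In either case at least one $c_i$ is a unit.

*Step 1: the thicknesses.* Work in the chart $y=1$, near the node $w=w_i$. The second equation of (4) gives $w=w_i+\phi(x,z)$, where $\phi$ is a power series without constant term. So the node has equation
$$f=xz-\pi^\ell c_i-t\phi(x,z).$$
Its thickness is the valuation of $f$ at the solution of $f_x=f_z=0$, because the quotient by $(f,f_x,f_z)$ is intrinsic. That solution has $x,z\in t\mathcal O$, so there $f\equiv-\pi^\ell c_i \pmod{t^2}$.

The thickness is therefore at least $\ell$, with equality if and only if $c_i$ is a unit. So $\ell$ is the smaller thickness. If the two thicknesses differ, then $t_0$ is a unit.

*Step 2: the lattices $N_\sigma$.* For $0\le\sigma\le\ell$, put $x_\sigma=\pi^{-\sigma}x$, $z_\sigma=\pi^{\sigma-\ell}z$ and $N_\sigma=\langle x_\sigma,y,z_\sigma\rangle$. These lattices contain $\Omega$. They have a common volume, which we take as the reference volume. With $Q_0=x_\sigma z_\sigma-\varepsilon_0y^2$ we have
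$$\pi^{-2\ell}F_\Omega=Q_0^2+t_0HQ_0+t_0^2G .$$
This form is integral for every $N_\sigma$, and its coefficient of $x_\sigma^2z_\sigma^2$ is a unit. The associated scheme (2) is
$$x_\sigma z_\sigma=\varepsilon_0y^2+t_0w,\qquad w^2+Hw+G=0.\tag{5}$$

Let $0<\sigma<\ell$. The second equation reduces to $(w-\bar w_1y^2)(w-\bar w_2y^2)=0$. So the special fibre of (5) consists of the two conics $x_\sigma z_\sigma=\bar c_iy^2$. They meet only above $(0:0:1)$ and $(1:0:0)$. Eliminating $x_\sigma$ or $z_\sigma$ and applying (T) shows that both points are tacnodes. The only other possible singularity is a node, which occurs when some $\bar c_i=0$.

The plane special fibre is
$$(x_\sigma z_\sigma-\bar c_1y^2)(x_\sigma z_\sigma-\bar c_2y^2)=0 .$$
It has no point of multiplicity $\ge3$, and any line in it meets the residual cubic in two distinct points. So it is semistable by (G). By Lemma 1(a), $N_0$ and $N_\ell$ are semistable too.

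For $\sigma=0$, the special fibre of (5) is
$$xz_0=\bar\varepsilon_0y^2+\bar t_0w,\qquad w^2+\bar H(x,y,0)w+\bar G(x,y,0)=0 .$$
Its points are of three kinds.

- Where $x\ne0$, eliminating $z_0$ identifies it with the open subset $x\ne0$ of $Y$. There is no bad point here.
- Where $x=0$ and $y=1$, we have $w=\bar w_i$ and $\bar c_i=0$. Locally $w=\bar w_i+x\psi(x)$, so the curve is $x(z_0-\bar t_0\psi(x))=0$. Such a point is smooth or a node.
- At $x=y=0$, set $z_0=1$ and eliminate $x$. The equation becomes $(w-\bar w_1y^2)(w-\bar w_2y^2)$ plus terms $w^iy^j$ with $2i+j>4$. This is a tacnode.

So the only bad point is a tacnode above $(0:0:1)$. Symmetrically, for $\sigma=\ell$ the only bad point is a tacnode above $(1:0:0)$.

All these fibres are reduced. By Lemma 2, the scheme (5) is $\mathcal Y_{N_\sigma}$, and $d(N_\sigma)=v(t_0)$ for all $\sigma\in[0,\ell]$.

*Step 3: every semistable $N$ with $d(N)\ge v(t_0)$ is one of the $N_\sigma$.* Suppose not, and take a path $(M_\tau)_{0\le\tau\le s}$ from $N_0$ to $N$. The condition $M_\tau=N_\sigma$ is equivalent to $M_\tau\subset N_\sigma$. So it is given by finitely many non-strict rational linear inequalities in $(\tau,\sigma)$. Hence there is a largest $\tau_0$ for which $M_{\tau_0}$ equals some $N_{\sigma_0}$, and $\tau_0<s$.

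Apply Proposition 4 to the rest of the path, from $N_{\sigma_0}$ to $N$. Its direction lies below a bad point of $Y_{N_{\sigma_0}}$. By Step 2, the direction is either $(0:0:1)$ with $\sigma_0<\ell$, or $(1:0:0)$ with $\sigma_0>0$. These are the directions of the paths $(N_{\sigma_0+\tau})$ and $(N_{\sigma_0-\tau})$, respectively. By Lemma 1(d), $M_\tau$ is still one of the $N_\sigma$ for $\tau$ slightly larger than $\tau_0$. This is a contradiction.

So the $N_\sigma$ are exactly the optimal lattices, and their intersection is $N_0\cap N_\ell=\Omega$. If the thicknesses differ, then $v(t_0)=0$, and Step 3 applies to every semistable lattice.

**Matching the cases.** In case 1 there is a GIT-stable plane model. In cases 2 and 3 we found a semistable lattice that is not GIT-stable, so by Corollary 5 there is no GIT-stable model. By [SSW, Theorem 3.1], case 1 is therefore (I). By Lemma 8, cases 2 and 3 are (II) and (III).

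Finally, if $X$ has semistable reduction over $K$, take $\mathcal O=\mathcal O_K$. Then $x,y,z$ are defined over $K$, and in case 3 the number $\ell$ is an integer. This proves the last assertion. ∎

We record two consequences of the proof. First, in case (III), equations (4) and (5) show that $W_\Lambda$ and $W_{N_\sigma}$ have the bases
$$x^2,\ xy,\ y^2,\ yz,\ z^2,\ w\qquad\text{and}\qquad x_\sigma^2,\ x_\sigma y,\ y^2,\ yz_\sigma,\ z_\sigma^2,\ w.$$
Therefore
$$W_\Lambda=W_{N_0}\cap W_{N_\ell}=\bigcap_\sigma W_{N_\sigma}.\tag{6}$$

Second, in cases (II) and (III), every cusp of (4) lies in one of the charts $z=1$ or $x=1$. There the first equation eliminates a variable, so $\mathcal Y$ is an affine plane curve in $(y,w)$. By [W, Theorem 1.1], a cusp on such a model is stably resolved, after a finite extension and an effectively computable coordinate change, by one weighted blow-up with weights $(1,2,3)$. So $\mathcal X$ can be computed from $\mathcal Y_\Lambda$.

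## 6. Computing $\mathcal Y_\Lambda$

Let a semistable lattice $M$ be given, and put $F=F_M$. If $M$ is GIT-stable, then $\Lambda=M$. Otherwise choose a finite set $\mathcal B$ of bases of $M$ as follows.

- If $\bar F$ is reduced, take one basis for each bad point, in which that point is $(0:0:1)$ with tangent cone $x^2$.
- If $\bar F$ is a square, take a basis $(x,y,z)$ in which it is a multiple of $(y^2-xz)^2$, together with $(z,y,x)$.

For $(x,y,z)\in\mathcal B$, introduce unknowns $\alpha,\beta,\gamma$ and expand $F$ in the basis
$$x'=x+\alpha y+\beta z,\qquad y'=y+\gamma z,\qquad z.\tag{7}$$
With three further unknowns, put $Q=y'^2+q_1x'z+q_2x'y'+q_3x'^2$. Division in $y'$ gives a unique expression
$$F=cQ^2+BQ+C,\qquad \deg_{y'}B\le1,\quad \deg_{y'}C\le1,$$
where $c$ is the coefficient of $y'^4$. Consider the following systems.

- $(\Sigma_1)$, in $\alpha,\beta,\gamma$: the coefficients of $z^4$, $x'z^3$ and $y'^2z^2$ in $F$ vanish.
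- $(\Sigma_2)$, in all six unknowns: $C$ is odd, and the coefficient of $x'z^3$ in $F$ vanishes.
- $(\Sigma_3)$, in all six unknowns: $C$ is odd, and the coefficient of $y'z^3$ in $F$ vanishes.

For each isolated solution over $\bar K$, list as *candidates* the lattices $N=\langle\pi^{-\sigma}x',y',\pi^\sigma z\rangle$ with $v_N(F)=0$. For $(\Sigma_1)$, give them the *score* $0$. For $(\Sigma_2)$ and $(\Sigma_3)$, keep only solutions with $v(c)=0$, and give the score $\min(v_N(B),\frac12v_N(C))$. Also list $M$, with score $0$.

**Theorem B.** *The maximal score is the optimal depth. As $N$ runs over the candidates of maximal score,*
$$\Lambda=\bigcap N,\qquad W_\Lambda=\bigcap W_N,\qquad\mathcal Y_\Lambda=\operatorname{Proj}R[\Lambda,W_\Lambda].$$

This is a finite computation. There are finitely many isolated solutions, and they can be found by elimination. Each contributes a bounded interval of $\sigma$, possibly empty, on which the score is piecewise linear. For a candidate of maximal score, $W_N$ is given by Lemma 2. An intersection over an interval of optimal lattices equals the intersection at its two ends.

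*Proof.* Candidates are semistable by Lemma 1(a), and each score is at most the depth of its lattice. Let $N$ be $\Lambda$ in case (II), or one of $N_0,N_\ell$ in case (III). By Theorem A, Lemma 7 and (6), it suffices to show that $N$ is a candidate with score $d(N)$.

*Step 1: a basis of $N$.* Suppose $N\ne M$, and take a path of length $s$ from $M$ to $N$, with basis $x',y',z'$. Its direction $P$ is a bad point of $\bar F=0$, with tangent line $x'=0$. For a suitable $(x,y,z)\in\mathcal B$, we have $z(P)\ne0$, and this line does not pass through $(1:0:0)$.

The path is unchanged if we scale $x'$ and $y'$ by units, add an integral multiple of $x'$ to $y'$, or replace $z'$ by $z$. So we may assume that its basis has the form (7). Then $N$ has the basis $\pi^{-s}x',y',\pi^sz$. Lemma 1(c), applied to the reversed path, shows that in this basis $\bar F_N$ contains $x^2z^2$ and no monomial of positive weight.

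If $N=M$ and $d(M)=0$, there is nothing to prove. If $N=M$ and $d(M)>0$, the bases in $\mathcal B$ already have the property just stated.

Rescaling $x$ and $z$, or making a preliminary change of the form (7), only reparametrizes the systems. We therefore rename this basis of $N$ as $x,y,z$. It remains to find an isolated solution with $\alpha,\beta,\gamma\in R$ and with score $d(N)$ at $N$.

*Step 2: the case $d(N)=0$.* Up to a scalar,
$$f:=\bar F_N(x,y,1)=x^2+h(y)x+g(y),\qquad \deg h\le2,\quad\deg g\le4 .$$
The point $(1:0:0)$ is bad by (T), so it is a tacnode by Theorem A. By (T) again, $h^2-4g$ has degree four.

Modulo $\mathfrak m$, the first two equations of $(\Sigma_1)$ say that $f=f_x=0$ at the new origin $(x_0,y_0)$. Equivalently, $y_0$ is a root of $h^2-4g$, and $x_0$ is the double root of $f(x,y_0)$. Given this point, the third equation is monic and quadratic in $\alpha$. So the reduced system has a finite, non-empty solution set, and (L) applies.

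*Step 3: the case $d(N)>0$.* Now $\bar F_N$ is the square of a smooth conic having no monomial of positive weight. After a change (7), and after scaling $x$ and $F$ by units, we are in the situation of Lemma 3. It gives
$$F=Q_*^2+tHQ_*+t^2G,\qquad v(t)=d(N),\qquad \bar Q_*=y^2-xz,$$
and $Y_N$ is the curve $w^2+hw+g=0$, with $g$ odd.

Let $\kappa$ be the coefficient of $y'^2$ in $Q_*$. It is a polynomial in $\alpha,\beta,\gamma$ that is congruent to $1$ modulo $\mathfrak m$. Over $\bar K$, where $\kappa\neq0$, every conic monic in $y'$ is uniquely of the form $Q=Q_A/\kappa$, with $Q_A=Q_*+tA$ and $\deg_{y'}A\le1$. We use $\alpha,\beta,\gamma$ and the five coefficients of $A$ as unknowns. Identity (3), followed by division by $Q_A$, gives
$$F=Q_A^2+tH_AQ_A+t^2G_A.$$
Here $H_A\equiv H-2A\pmod t$, and $G_A$ is the remainder of $A^2-HA+G$. All coefficients are integral polynomials in the unknowns and $\kappa^{-1}$.

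Work on the open set where $\kappa$ and the coefficient of $x'z$ in $Q_A$ are invertible. It contains the whole special fibre. Over $\bar K$, the systems $(\Sigma_2)$ and $(\Sigma_3)$ are equivalent there to the following eight equations:

(i) the coefficients of $y'z$ and $z^2$ in $Q_A$ vanish;

(ii) $G_A$ is odd;

(iii) for $(\Sigma_2)$, the coefficient of $z^2$ in $H_A$ vanishes; for $(\Sigma_3)$, the coefficient of $y'z^3$ in $G_A$ vanishes.

An integral solution has
$$c\equiv\kappa^2\pmod t,\qquad B=(\kappa^2-c)Q+\kappa tH_A,\qquad C=t^2G_A.$$
So $v(c)=0$, and its score at $N$ is at least $v(t)=d(N)$. By (L), it remains to show that one of the two reduced systems has a finite, non-empty solution set.

Modulo $\mathfrak m$, condition (i) says that $\alpha=2\gamma$ and $\beta=\gamma^2$. The new parameter on the conic is then $u-\rho$, where $\rho=-\gamma$. Let $a(u)$ correspond to $\bar A$. Condition (ii) says that
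$$g_a:=a^2-ha+g$$
is odd as a polynomial in $u-\rho$. By (E), for each $\rho$ this has a finite, non-empty set of solutions $a$. Condition (iii) reads $(h-2a)(\rho)=0$ for $(\Sigma_2)$, and $g_a'(\rho)=0$ for $(\Sigma_3)$.

Put $\Delta=h^2-4g=(h-2a)^2-4g_a$. Since $g_a(\rho)=0$, condition (iii) for $(\Sigma_2)$ is equivalent to $\Delta(\rho)=0$. So $(\Sigma_2)$ works if $\Delta$ is not constant.

Suppose that $\Delta$ is constant. By Theorem A, $Y_N$ has at worst a tacnode above $u=\infty$. If $p\ne2$, its equation there would be $\tilde w^2=\Delta\tilde u^8$, with $\tilde u=1/u$, contradicting (T). Hence $p=2$, and $h$ is a constant $h_0$. The equation at infinity is
$$\tilde w^2+h_0\tilde u^4\tilde w+\tilde u^8g(1/\tilde u)=0.$$
Since $g$ is odd, (T) forces $n=\deg g\in\{5,7\}$.

Write $g=\sum g_i(\rho)(u-\rho)^i$ and $a=\sum a_i(u-\rho)^i$. Condition (ii) implies
$$a_4=0,\qquad a_2^2=g_4(\rho),\qquad a_1^2=h_0a_2+g_2(\rho).$$
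Condition (iii) for $(\Sigma_3)$ is $h_0a_1=g_1(\rho)$. Taking fourth powers in characteristic two, this is equivalent to
$$g_1(\rho)^4+h_0^4\,g_2(\rho)^2+h_0^6\,g_4(\rho)=0 .$$
Here $g_1=g'$ has degree $n-1$, and $\deg g_i\le n-i$. So the left side has degree $4(n-1)>0$ in $\rho$, and $(\Sigma_3)$ works. ∎

## 7. Example: the Fermat quartic at 2

Let $F=x^4+y^4+z^4$, with $p=2$ and $v(2)=1$. Choose $\theta$ with $\theta^4=2$, and put
$$r=(x+y+z)/\theta,\qquad M=\langle x,y,r\rangle,\qquad Q=xy+yz+zx-(\theta^2+1)r^2 .$$
Newton's identities give
$$F/2=Q^2+2r^2Q+2\theta\,r\,xyz .$$
The conic $\bar Q=r^2+x^2+xy+y^2$ is smooth. So $M$ is strictly semistable, and the method of [SSW] stops here.

Take $t^2=2\theta$. Parametrize the conic by $r=u$, $x+\zeta y=u^2$ and $x+\zeta^2y=1$, where $\zeta$ is a primitive cube root of unity. The special fibre of (2) is the inseparable double cover
$$w^2=u^7+u .$$
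Its singularities are three cusps, at $u^3=1$. By Lemma 2 and Corollary 5, $M$ is the only optimal lattice, and its depth is $5/8$. We are in case (II), and the stable reduction is a rational curve with three 1-tails.
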